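\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cp}{cap}

\title{Fractional Hardy inequalities and packings of balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ihnatsyeva, Mohanta and
V\"ah\"akangas that the integral fractional Hardy inequality follows from the
pointwise one. There are two steps. Testing the pointwise inequality with a
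logarithmic cutoff gives an open-ended packing condition, and the pigeonhole
principle turns this condition into a pointwise inequality with smaller
exponents. The proof works in every complete metric space with a doubling
measure, and it removes the earlier restrictions on the exponents. In connected
spaces it also gives the self-improvement of fractional capacity density.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the passage from pointwise to integral Hardy inequalities
for nonlocal energies. In the local case, the pointwise inequalities of
Haj{\l}asz \cite{Haj} and Kinnunen--Martio \cite{KM} bound
$(|u(x)|/\dist(x,E))^p$ by a maximal function of $|\nabla u|^p$, when $u$
vanishes on a closed set $E$. Such a bound cannot be integrated directly,
because the maximal operator is unbounded on $L^1$. The standard remedy is to
lower the exponent $p$ first. This is possible since the pointwise inequality is
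equivalent to a capacity density condition \cite{KLT}, and that condition is
open-ended by a theorem of Lewis \cite{Lew}.

The fractional inequalities come from \cite{DLV,IMV}. Let $(X,d,\mu)$ be a metric
measure space, let $0<\beta<1$ and $1\le p,q<\infty$, and set
\[
G_{u,\beta,q,A}(y)=\biggl(\int_A
\frac{|u(y)-u(z)|^q}{d(y,z)^{\beta q}\mu(B(y,d(y,z)))}\,d\mu(z)\biggr)^{1/q}.
\]
For a closed set $E\subset X$ we write $\delta(x)=\dist(x,E)$. The set $E$
\emph{supports the pointwise $(\beta,p,q)$-Hardy inequality} if, for some $c_H>0$,
\begin{equation}\label{e.pw}
|u(x)|\le c_H\,\delta(x)^\beta
\Bigl(M_{2\delta(x)}\bigl((G_{u,\beta,q,B(x,2\delta(x))})^p\bigr)(x)\Bigr)^{1/p}
\end{equation}
for all continuous $u\colon X\to\R$ vanishing on $E$ and all $x$ with
$0<\delta(x)<\diam(E)/8$. The maximal operator $M_R$ is defined in
Section~\ref{s.prelim}. Our main result is the following.

\begin{theorem}\label{t.main}
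Let $X$ be a complete metric space with a doubling measure $\mu$, and let
$0<\beta<1$, $1<p<\infty$ and $1\le q<\infty$. If an unbounded closed set
$E\subset X$ supports the pointwise $(\beta,p,q)$-Hardy inequality, then
\[
\int_{X\setminus E}\frac{|u(x)|^p}{\dist(x,E)^{\beta p}}\,d\mu(x)
\le C\int_X\biggl(\int_X
\frac{|u(x)-u(y)|^q}{d(x,y)^{\beta q}\mu(B(x,d(x,y)))}\,d\mu(y)\biggr)^{p/q}d\mu(x)
\]
for every continuous $u\colon X\to\R$ vanishing on $E$, with
$C=C(\beta,p,q,c_\mu,c_H)$.
\end{theorem}

Ihnatsyeva, Mohanta and V\"ah\"akangas \cite[Theorem~1.1]{IMV} proved this when,
in addition, $X$ is geodesic, $q>1$ and
\[
Q\Bigl(\frac1p-\frac1q\Bigr)<\beta<\frac{\sigma}{p},
\]
where $Q$ and $\sigma$ are doubling and reverse doubling exponents of $\mu$. They
left open how far these assumptions can be weakened, and Theorem~\ref{t.main}
shows that they can be dropped. Their proof goes from \eqref{e.pw} to a fractional
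capacity, and from there to a Haj{\l}asz--Triebel--Lizorkin capacity. It then
invokes \cite{LMV}, which leads through Riesz capacities \cite{CILV} to the
self-improvement theorem of Canto and V\"ah\"akangas \cite{CV}. That theorem rests
on the methods of Keith--Zhong \cite{KeZ} and Koskela--Zhong \cite{KoZ}.

We use none of these results. The only facts quoted in the proof are the
Hardy--Littlewood maximal theorem and the compactness of closed bounded sets in
$X$. Our strategy is to test \eqref{e.pw} with a function of $\delta$ that passes
from $0$ to $1$ over $N$ dyadic scales. Its energy carries the small factor
$N^{1-p}$. Hence, at one of these scales, the neighbourhood of $E$ is larger by a
factor of order $N^{p-1}$ than it would be for a set of codimension $\beta p$.
Fixing one large $N$ gives a packing condition with an exponent $\eta<\beta p$.
Given a function $u$, we then pass repeatedly to the ball of a packing on which
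the mean energy of $u$ is smallest. Telescoping along these balls proves the
pointwise $(\hat\beta,\hat p,\hat q)$-Hardy inequality whenever
$\hat\beta\hat p>\eta$.

The paper is arranged as follows. Section~\ref{s.prelim} contains notation and
standard estimates, and Section~\ref{s.test} treats the test function. In
Section~\ref{s.packing} we characterize \eqref{e.pw} by the packing condition and
deduce its self-improvement. Section~\ref{s.cap}, which is not needed for
Theorem~\ref{t.main}, does the same for the fractional capacity density condition.
Theorem~\ref{t.main} and its version on balls are proved in Section~\ref{s.hardy}.
Along the way we recover and extend Theorems~8.5, 9.2 and~9.3 of \cite{IMV}. We do
not reprove the comparisons between different capacities made in that paper.

We close with the origins of the ideas. Explaining nonlocal self-improvement by a
strict bound on the upper Assouad codimension \cite{KLV} is the plan of \cite{CV},
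and our packing condition is a one-step form of such a bound. Lehrb\"ack
\cite[Section~5]{Leh} iterates packings to construct a Frostman measure; our choice
of a single chain of balls replaces that measure. The test function is the
classical one behind the fact that sets of finite $\mathcal H^{n-p}$-measure have
zero $p$-capacity, see \cite[Section~4.7]{EG}. A related gain from $p>1$ drives
Wannebo's proof of Hardy's inequality \cite{Wan}. What we have not found elsewhere
is the direct derivation of the strict bound from this one test function, in
Lemmas~\ref{l.test}, \ref{l.growth} and~\ref{l.packing}.

Other approaches cover different ground. The direct proof of self-improvement in
\cite{EV} uses curves and concerns the local inequality. For $q=p$, Eriksson-Bique
and Kline \cite{EK} improve the integral fractional inequality, taken as a
hypothesis, by means of hyperbolic fillings. For $q=p$ and $X=\R^n$, Chen et al.\
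\cite{CFX} derive integral inequalities with sharp dependence on the capacity
density by means of tree capacities.

\section{Preliminaries}\label{s.prelim}

From now on $X$ is a complete metric space and $E\subset X$ is a nonempty closed
set. A ball $B=B(x,r)=\{y:d(y,x)<r\}$ comes with a specified centre and radius, and
$tB=B(x,tr)$. The Borel measure $\mu$ is \emph{doubling}: there is $c_\mu>1$ such that
\[
0<\mu(2B)\le c_\mu\,\mu(B)<\infty\qquad\text{for all balls }B.
\]
Closed bounded subsets of such a space are compact \cite[Chapter~3]{BB}. Hence a
continuous function $u$ has a finite mean $u_B=\fint_Bu\,d\mu$ on every ball. Let
\[
M_Rf(x)=\sup_{0<r\le R}\fint_{B(x,r)}|f|\,d\mu,\qquad
Mf(x)=\sup_{r>0}\fint_{B(x,r)}|f|\,d\mu.
\]
The maximal theorem \cite[Theorem~2.2]{Hei} states that, for $t>0$ and $1<s<\infty$,
\begin{equation}\label{e.max}
\mu(\{Mf>t\})\le \frac{C(c_\mu)}{t}\,\|f\|_{L^1(X)},\qquad
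\|Mf\|_{L^s(X)}\le C(c_\mu,s)\,\|f\|_{L^s(X)}.
\end{equation}

Unless stated otherwise, $0<\beta<1$ and $1\le p,q<\infty$. We put
\[
k(y,z)=\frac{1}{d(y,z)^{\beta q}\mu(B(y,d(y,z)))}\quad(y\ne z),\qquad k(y,y)=0,
\]
and we write $G_Au$ for $G_{u,\beta,q,A}$. This function increases with the set
$A$, and it is subadditive in $u$ by Minkowski's inequality. The letter $C$ denotes
positive constants that depend only on the exponents, on $c_\mu$, and on the
constants in the hypotheses at hand. In particular, $C$ never depends on the
integer $N$ used below.

The next two lemmas are standard; compare \cite[Lemmas~2.2 and~4.2]{DLV}.

\begin{lemma}\label{l.kernel}
Let $y,z\in X$ and $\rho>0$.
\begin{itemize}
\item[(i)] We have $k(y,z)\le c_\mu k(z,y)$ and
$\int_{X\setminus B(y,\rho)}k(y,\cdot)\,d\mu\le C\rho^{-\beta q}$.
\item[(ii)] If $\psi\colon X\to[0,1]$ is $\rho^{-1}$-Lipschitz, then
$G_X\psi(y)\le C\rho^{-\beta}$.
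\item[(iii)] If $u$ is continuous and $B$ is a ball of radius $\rho$ containing $y$,
then $|u(y)-u_B|\le C\rho^\beta G_Bu(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
The first claim follows from $B(z,d(y,z))\subset B(y,2d(y,z))$. For $n\in\Z$, the
integral of $k(y,\cdot)$ over $B(y,2^{n+1}\rho)\setminus B(y,2^n\rho)$ is at most
$c_\mu(2^n\rho)^{-\beta q}$. Summing over $n\ge0$ completes the proof of (i). Since
$0<\beta<1$, we also get
\[
G_X\psi(y)^q\le c_\mu\sum_{n\in\Z}\min\{1,2^{n+1}\}^q(2^n\rho)^{-\beta q}
\le C\rho^{-\beta q},
\]
which is (ii). In (iii), each $z\in B\setminus\{y\}$ satisfies $d(y,z)<2\rho$ and
$B(y,d(y,z))\subset3B$. Thus $\mu(B)^{-1}\le C\rho^{\beta q}k(y,z)$, and Jensen's
inequality gives
\[
|u(y)-u_B|^q\le\fint_B|u(y)-u(z)|^q\,d\mu(z)\le C\rho^{\beta q}G_Bu(y)^q.\qedhere
\]
\end{proof}

\begin{lemma}\label{l.chain}
Let $B_0\supset B_1\supset\cdots$ be balls whose radii $r_n$ tend to $0$ and whose
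centres tend to $x$. If $u$ is continuous, then
\[
|u(x)-u_{B_0}|\le C\sum_{n=0}^\infty r_n^\beta
\biggl(\fint_{B_{n+1}}(G_{B_0}u)^p\,d\mu\biggr)^{1/p}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l.kernel}(iii) in $B_n$ and average over $y\in B_{n+1}$. This gives
$|u_{B_{n+1}}-u_{B_n}|\le Cr_n^\beta\fint_{B_{n+1}}G_{B_0}u\,d\mu$. Now use H\"older's
inequality and sum over $n$, noting that $u_{B_n}\to u(x)$.
\end{proof}

\section{A logarithmic test function}\label{s.test}

In this section we show that the pointwise Hardy inequality forces some
neighbourhood of $E$ to be large. For $N\in\N=\{1,2,\dots\}$ and a ball $B=B(w,R)$
with $w\in E$, let
\[
\rho_j=2^{-j}R,\qquad U_j=\{y\in B:\delta(y)<\rho_j\},\qquad
A_N(B)=\max_{0\le j\le N}\rho_j^{-\beta p}\mu(U_j).
\]
Note that $U_0=B$. The following estimate needs no assumption on the size of $E$.

\begin{lemma}\label{l.test}
For $N$ and $B$ as above, there is a continuous function $v\colon X\to[0,1]$ such
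that $v=1$ on $E$ and
\begin{equation}\label{e.test}
R^{-\beta p}\int_Bv^p\,d\mu+\int_B(G_Bv)^p\,d\mu\le CN^{1-p}A_N(B).
\end{equation}
\end{lemma}

\begin{proof}
Define
\[
v=\frac1N\sum_{i=1}^N\psi_i,\qquad\psi_i=\max\{0,1-\delta/\rho_i\}.
\]
Write $a=A_N(B)^{1/p}$, so that $\mu(U_j)^{1/p}\le a\rho_j^\beta$ for $0\le j\le N$.
Since $\psi_i\le\mathbf 1_{U_i}$ in $B$, we have
$\|v\|_{L^p(B)}\le N^{-1}\sum_ia\rho_i^\beta\le CN^{-1}aR^\beta$. This bounds the
first term in \eqref{e.test}.

For the second term, divide $B$ into the layers $L_j=U_j\setminus U_{j+1}$,
$0\le j<N$, and $L_N=U_N$. Let $m=\max\{p,q\}$ and $\gamma=\beta p/m\in(0,\beta]$.
We claim that
\begin{equation}\label{e.layers}
\|G_B\psi_i\|_{L^p(L_j)}\le Ca\,2^{-\gamma|i-j|},\qquad1\le i\le N,\quad0\le j\le N.
\end{equation}
If $i\le j+1$, this follows from Lemma~\ref{l.kernel}(ii), because
\[
\|G_B\psi_i\|_{L^p(L_j)}\le C\rho_i^{-\beta}\mu(U_j)^{1/p}\le Ca\,2^{\beta(i-j)}.
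\]
Let $i\ge j+2$. Then $\delta\ge\rho_{j+1}$ in $L_j$ and $\delta<\rho_{j+2}$ in $U_i$.
Hence $\psi_i=0$ in $L_j$, and $d(y,z)\ge\rho_j/4$ for $y\in L_j$ and $z\in U_i$.
In particular,
\[
G_B\psi_i(y)^q\le h(y):=\int_{U_i}k(y,z)\,d\mu(z),\qquad y\in L_j.
\]
Lemma~\ref{l.kernel}(i) and Tonelli's theorem give
\[
h\le C\rho_j^{-\beta q}\ \text{ in }L_j,\qquad
\int_{L_j}h\,d\mu\le c_\mu\int_{U_i}\int_{L_j}k(z,y)\,d\mu(y)\,d\mu(z)
\le C\rho_j^{-\beta q}\mu(U_i).
\]
As $m\ge q$, these two bounds imply
$\int_{L_j}h^{m/q}\,d\mu\le C\rho_j^{-\beta m}\mu(U_i)$. As $m\ge p$, H\"older's
inequality then yields
\[
\|G_B\psi_i\|_{L^p(L_j)}
\le C\rho_j^{-\beta}\mu(U_i)^{\frac1m}\mu(U_j)^{\frac1p-\frac1m}
\le Ca\,\rho_j^{-\beta}\rho_i^{\gamma}\rho_j^{\beta-\gamma}
=Ca\,2^{-\gamma(i-j)}.
\]
This proves \eqref{e.layers}. Summing over $i$, we obtain
$\|G_Bv\|_{L^p(L_j)}\le Ca/N$ for every $j$. There are $N+1$ layers, so
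$\int_B(G_Bv)^p\,d\mu\le CN^{1-p}a^p$.
\end{proof}

\begin{lemma}\label{l.growth}
If $E$ supports the pointwise $(\beta,p,q)$-Hardy inequality, then there is $c>0$
such that
\begin{equation}\label{e.growth}
A_N(B)\ge c\,N^{p-1}R^{-\beta p}\mu(B)
\end{equation}
for all $N\in\N$ and all balls $B=B(w,R)$ with $w\in E$ and $0<R<\diam(E)/8$.
\end{lemma}

\begin{proof}
Take $v$ from Lemma~\ref{l.test}, and let $F=\{x\in\frac13B:v(x)\le\frac12\}$.
If $x\in F$, then $0<\delta(x)<R/3$ and $B(x,2\delta(x))\subset B$. So \eqref{e.pw},
applied to $u=1-v$, shows that
\[
M\bigl(\mathbf 1_B(G_Bv)^p\bigr)(x)>(2c_HR^\beta)^{-p},\qquad x\in F.
\]
We estimate $\mu(F)$ by the weak type inequality in \eqref{e.max}, and
$\mu(\frac13B\setminus F)$ by Chebyshev's inequality. Together with \eqref{e.test},
this gives
\[
c_\mu^{-2}\mu(B)\le\mu(\tfrac13B)
\le CR^{\beta p}\int_B(G_Bv)^p\,d\mu+2^p\int_Bv^p\,d\mu
\le CR^{\beta p}N^{1-p}A_N(B).\qedhere
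\]
\end{proof}

\section{Packing condition and self-improvement}\label{s.packing}

Here we introduce the packing condition and prove three lemmas. Together with
Lemma~\ref{l.growth}, they give the characterization in Theorem~\ref{t.pw}.

\begin{definition}\label{d.packing}
Let $\eta>0$. The set $E$ satisfies the \emph{$\eta$-packing condition} if there is
$0<\kappa\le1/3$ with the following property. Every ball $B=B(w,R)$ with $w\in E$
and $0<R<\diam(E)/8$ contains finitely many pairwise disjoint balls $D_\ell$, with
centres in $E$ and a common radius $r\in[\kappa R,R/3]$, such that
\begin{equation}\label{e.packing}
\sum_\ell\mu(D_\ell)\ge\Bigl(\frac rR\Bigr)^\eta\mu(B).
\end{equation}
\end{definition}

There is no multiplicative constant in \eqref{e.packing}, so it can be iterated
without loss. The next lemma is where the exponent improves.

\begin{lemma}\label{l.packing}
Let $p>1$, and assume that the conclusion of Lemma~\ref{l.growth} holds with a
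constant $c>0$. Then $E$ satisfies the $\eta$-packing condition for some
$0<\eta<\beta p$.
\end{lemma}

\begin{proof}
Fix $N$ so large that $c\,c_\mu^{-4}N^{p-1}\ge2$, and put $\kappa=2^{-N}/3$. Choose
$0<\eta<\beta p$ so close to $\beta p$ that $\kappa^{\beta p-\eta}\ge1/2$.

Let $B=B(w,R)$ be as in Definition~\ref{d.packing}. By \eqref{e.growth} for the
ball $\frac13B$, there is $r\in[\kappa R,R/3]$ such that the set
$U=\{y\in\frac13B:\delta(y)<r\}$ satisfies
\[
\mu(U)\ge c\,c_\mu^{-2}N^{p-1}(r/R)^{\beta p}\mu(B).
\]
Let $\{D_\ell\}$ be a maximal family of pairwise disjoint balls of radius $r$ with
centres in $E\cap\frac23B$. These balls lie in $B$, and their number is finite by
the doubling condition. Every $y\in U$ belongs to a ball $B(e,r)$ with
$e\in E\cap\frac23B$. By maximality this ball meets some $D_\ell$, and then
$y\in3D_\ell$. Therefore
\[
\sum_\ell\mu(D_\ell)\ge c_\mu^{-2}\mu(U)\ge2(r/R)^{\beta p}\mu(B)
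\ge(r/R)^\eta\mu(B).\qedhere
\]
\end{proof}

Conversely, the packing condition gives a boundary Poincar\'e inequality.

\begin{lemma}\label{l.bdry}
Assume that $E$ satisfies the $\eta$-packing condition and that $\beta p>\eta$. Let
$B=B(w,R)$ with $w\in E$ and $0<R<\diam(E)/8$. If $u$ is continuous and vanishes on
$E\cap\overline B$, then
\[
|u_B|\le CR^\beta\biggl(\fint_B(G_Bu)^p\,d\mu\biggr)^{1/p}.
\]
\end{lemma}

\begin{proof}
Let $g=(G_Bu)^p$, $B_0=B$ and $r_0=R$. Suppose that a ball $B_n\subset B$ with centre
in $E$ and radius $r_n\le R$ has been chosen. Let $D_\ell\subset B_n$ be the balls
given by the packing condition, let $r_{n+1}$ be their radius, and let $B_{n+1}$ be
one of them on which the mean of $g$ is smallest. By disjointness and
\eqref{e.packing},
\[
\fint_{B_{n+1}}g\,d\mu\le\frac{1}{\sum_\ell\mu(D_\ell)}\int_{B_n}g\,d\mu
\le\Bigl(\frac{r_n}{r_{n+1}}\Bigr)^\eta\fint_{B_n}g\,d\mu.
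\]
By induction and $r_{n+1}\ge\kappa r_n$, it follows that
\[
\fint_{B_{n+1}}g\,d\mu\le\Bigl(\frac{R}{\kappa r_n}\Bigr)^\eta\fint_Bg\,d\mu.
\]
The balls are nested and $r_n\le3^{-n}R$. Since $X$ is complete and $E$ is closed,
the centres converge to a point of $E\cap\overline B$, where $u$ vanishes.
Lemma~\ref{l.chain} now gives
\[
|u_B|\le CR^\beta\biggl(\fint_Bg\,d\mu\biggr)^{1/p}
\sum_{n=0}^\infty\Bigl(\frac{r_n}{R}\Bigr)^{\beta-\eta/p}.
\]
The sum is at most $\sum_n3^{-n(\beta-\eta/p)}$, which is finite because
$\beta p>\eta$.
\end{proof}

The step from a boundary Poincar\'e inequality to a pointwise inequality is the
usual one, as in \cite[Theorem~5.1]{DLV} and \cite[Lemma~4.4]{IMV}.

\begin{lemma}\label{l.pw}
If $E$ satisfies the $\eta$-packing condition and $\beta p>\eta$, then $E$ supports
the pointwise $(\beta,p,q)$-Hardy inequality.
\end{lemma}

\begin{proof}
Let $u$ and $x$ be as in \eqref{e.pw}, and write
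\[
r=\delta(x),\qquad B=B(x,2r),\qquad H=r^\beta\bigl(M_{2r}((G_Bu)^p)(x)\bigr)^{1/p}.
\]
Lemma~\ref{l.chain} with $B_n=2^{-n}B$ gives $|u(x)-u_B|\le CH$. Choose $w\in E$ with
$d(x,w)=r$, and let $B'=B(w,r)$. Then $B'\subset B\subset3B'$, so
$\mu(B)\le c_\mu^2\mu(B')$. Lemma~\ref{l.kernel}(iii) in $B$ and Lemma~\ref{l.bdry}
in $B'$ yield
\[
|u_B-u_{B'}|+|u_{B'}|\le Cr^\beta\biggl(\fint_{B'}(G_Bu)^p\,d\mu\biggr)^{1/p}\le CH.
\]
Adding the two estimates gives $|u(x)|\le CH$.
\end{proof}

\begin{theorem}\label{t.pw}
Let $0<\beta<1$, $1<p<\infty$ and $1\le q<\infty$. The following are equivalent:
\begin{itemize}
\item[(i)] $E$ supports the pointwise $(\beta,p,q)$-Hardy inequality.
\item[(ii)] $E$ satisfies the $\eta$-packing condition for some $0<\eta<\beta p$.
\end{itemize}
In this case $E$ supports the pointwise $(\hat\beta,\hat p,\hat q)$-Hardy inequality
for all $0<\hat\beta<1$ and $1\le\hat p,\hat q<\infty$ with $\hat\beta\hat p>\eta$.
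\end{theorem}

\begin{proof}
Lemmas~\ref{l.growth} and~\ref{l.packing} show that (i) implies (ii). The packing
condition does not involve $\beta$, $p$ or $q$, so Lemma~\ref{l.pw} gives both the
converse and the last statement.
\end{proof}

The proofs show that $\eta$ and $\kappa$ can be chosen to depend only on $\beta$,
$p$, $q$, $c_\mu$ and $c_H$.

\section{Fractional capacity density}\label{s.cap}

The same lemmas apply to the capacity density condition of \cite{IMV}. In this
section only, we also assume that $X$ is connected.

\begin{definition}
Let $\Lambda>2$, let $B$ be a ball and let $F\subset\overline B$ be closed. Set
\[
\cp_{\beta,p,q}(F,2B,\Lambda B)=\inf_\varphi\int_{\Lambda B}(G_{\Lambda B}\varphi)^p\,d\mu,
\]
where $\varphi$ runs over the continuous functions with $\varphi\ge1$ on $F$ and
$\varphi=0$ outside $2B$. The set $E$ satisfies the \emph{fractional
$(\beta,p,q)$-capacity density condition} if there are $c_0>0$ and $\Lambda>2$ such that
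\[
\cp_{\beta,p,q}(E\cap\overline B,2B,\Lambda B)
\ge c_0\cp_{\beta,p,q}(\overline B,2B,\Lambda B)
\]
for all balls $B=B(w,r)$ with $w\in E$ and $0<r<\diam(E)/8$.
\end{definition}

We need the capacity of a ball; compare \cite[Lemma~3.4]{IMV}.

\begin{lemma}\label{l.balls}
Let $\Lambda>2$ and $B=B(w,r)$ with $0<r<\diam(X)/8$. If $\varphi$ is continuous and
vanishes outside $2B$, then
\begin{equation}\label{e.friedrichs}
|\varphi_B|^p\le\frac{Cr^{\beta p}}{\mu(B)}\int_{\Lambda B}(G_{\Lambda B}\varphi)^p\,d\mu.
\end{equation}
Moreover, $C^{-1}r^{-\beta p}\mu(B)\le\cp_{\beta,p,q}(\overline B,2B,\Lambda B)
\le Cr^{-\beta p}\mu(B)$.
\end{lemma}

\begin{proof}
Let $\tau=\min\{1,(\Lambda-2)/2\}$. Since $X$ is connected and $X\ne4B$, there is a
point $z$ with $d(z,w)=(2+\tau)r$. The ball $B'=B(z,\tau r)$ lies in
$\Lambda B\setminus2B$, so $\varphi_{B'}=0$. The measures of $B$, $B'$ and
$\Lambda B$ are comparable. Hence Lemma~\ref{l.kernel}(iii) gives
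\[
|\varphi_B|\le|\varphi_B-\varphi_{\Lambda B}|+|\varphi_{B'}-\varphi_{\Lambda B}|
\le Cr^\beta\fint_{\Lambda B}G_{\Lambda B}\varphi\,d\mu.
\]
H\"older's inequality yields \eqref{e.friedrichs}, which implies the lower bound for
the capacity. For the upper bound, apply Lemma~\ref{l.kernel}(ii) to the admissible
function $\xi_B=\max\{0,1-\dist(\cdot,B)/r\}$.
\end{proof}

\begin{theorem}\label{t.cap}
Let $X$ be connected, and let $0<\beta<1$, $1<p<\infty$ and $1\le q<\infty$. Then $E$
satisfies the fractional $(\beta,p,q)$-capacity density condition if and only if it
satisfies the $\eta$-packing condition for some $0<\eta<\beta p$. In this case $E$
satisfies the fractional $(\hat\beta,\hat p,\hat q)$-capacity density condition for
all $0<\hat\beta<1$ and $1\le\hat p,\hat q<\infty$ with $\hat\beta\hat p>\eta$.
\end{theorem}

\begin{proof}
Let $B=B(w,r)$ with $w\in E$ and $0<r<\diam(E)/8$. Assume first the capacity density
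condition, and take $v$ from Lemma~\ref{l.test} for the ball $\Lambda B$. The function
$\varphi=v\xi_B$ is admissible for $E\cap\overline B$, and
\[
|\varphi(y)-\varphi(z)|\le|v(y)-v(z)|+v(y)|\xi_B(y)-\xi_B(z)|.
\]
Thus $G_{\Lambda B}\varphi\le G_{\Lambda B}v+Cr^{-\beta}v$ by Lemma~\ref{l.kernel}(ii).
From Lemma~\ref{l.balls} and \eqref{e.test} we obtain
\[
r^{-\beta p}\mu(B)\le C\cp_{\beta,p,q}(E\cap\overline B,2B,\Lambda B)
\le CN^{1-p}A_N(\Lambda B).
\]
By doubling, this is \eqref{e.growth} for $\Lambda B$. Every ball in
Lemma~\ref{l.growth} is of this form, so Lemma~\ref{l.packing} gives the packing
condition.

Conversely, assume the $\eta$-packing condition with $\eta<\beta p$, and fix any
$\Lambda>2$. Let $\varphi$ be admissible for $E\cap\overline B$. Replacing $\varphi$
by $\min\{\varphi,1\}$ does not increase its energy, so we may assume that
$u=1-\varphi$ vanishes on $E\cap\overline B$. By Lemma~\ref{l.bdry} and
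\eqref{e.friedrichs},
\[
1\le(|u_B|+|\varphi_B|)^p
\le\frac{Cr^{\beta p}}{\mu(B)}\int_{\Lambda B}(G_{\Lambda B}\varphi)^p\,d\mu.
\]
Taking the infimum and using the upper bound in Lemma~\ref{l.balls}, we obtain the
capacity density condition. This direction did not use $p>1$, and it applies equally
to $(\hat\beta,\hat p,\hat q)$. The last statement follows.
\end{proof}

\section{Fractional Hardy inequalities}\label{s.hardy}

We return to a general complete doubling space. With Theorem~\ref{t.pw} at hand, the
integral inequalities follow by the familiar maximal function argument of
\cite{Haj,KM,IMV}.

\begin{theorem}\label{t.ball}
Let $0<\beta<1$, $1<p<\infty$ and $1\le q<\infty$. The following are equivalent:
\begin{itemize}
\item[(i)] $E$ supports the pointwise $(\beta,p,q)$-Hardy inequality.
\item[(ii)] There are $C>0$ and $\lambda\ge1$ such that
\begin{equation}\label{e.ball}
\int_{B\setminus E}\frac{|u|^p}{\delta^{\beta p}}\,d\mu
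\le C\int_{\lambda B}(G_{\lambda B}u)^p\,d\mu
\end{equation}
for all continuous $u$ vanishing on $E$ and all balls $B=B(w,R)$ with $w\in E$ and
$0<R<\diam(E)/8$.
\end{itemize}
If \textup{(i)} holds, one can take $\lambda=3$ and $C=C(\beta,p,q,c_\mu,c_H)$.
\end{theorem}

\begin{proof}
Assume (i). By Theorem~\ref{t.pw}, the pointwise $(\beta,\hat p,q)$-Hardy inequality
holds for some $1<\hat p<p$. If $x\in B\setminus E$, then $0<\delta(x)<R$ and
$B(x,2\delta(x))\subset3B$. Hence
\[
\frac{|u(x)|^p}{\delta(x)^{\beta p}}
\le C\Bigl(M\bigl(\mathbf 1_{3B}(G_{3B}u)^{\hat p}\bigr)(x)\Bigr)^{p/\hat p}.
\]
Integrating and using \eqref{e.max} with $s=p/\hat p$, we get \eqref{e.ball} with
$\lambda=3$.

Assume (ii). Let $B=B(w,R)$ be as in Lemma~\ref{l.growth}, and take $v$ from
Lemma~\ref{l.test}. We apply \eqref{e.ball} to $u=1-v$ in the ball
$B'=\lambda^{-1}B$. Since $u=0$ on $E$ and $\delta<R$ in $B'$,
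\begin{align*}
\mu(B)&\le C\mu(B')\le C\int_{B'}(u^p+v^p)\,d\mu\\
&\le CR^{\beta p}\int_B(G_Bv)^p\,d\mu+C\int_Bv^p\,d\mu
\le CR^{\beta p}N^{1-p}A_N(B).
\end{align*}
This is \eqref{e.growth}, and (i) follows from Lemmas~\ref{l.packing} and~\ref{l.pw}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Fix $w\in E$. Since $E$ is unbounded, \eqref{e.ball} holds in $B(w,R)$ for every
$R>0$. Its right-hand side is at most $C\int_X(G_Xu)^p\,d\mu$. Let $R\to\infty$ and
use the monotone convergence theorem.
\end{proof}

\end{document}
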